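\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}{\noindent\textbf{Proof}. }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{Validity and failure of the inviscid limit for the free surface
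compressible Navier-Stokes equations with or without surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the vanishing viscosity limit for the 3-dimensional isentropic
Navier-Stokes system with a free surface in Kato's formulation, where the data
converge in energy and the force tends to zero in $L^1_tL^2_x$. We show that the
Taylor sign condition does not guarantee convergence. Suppose that the pressure
of a smooth Euler flow without surface tension is below the external pressure at
some point. Then there are smooth viscous solutions, with the same initial
domain, uniformly convergent initial data and forces tending to zero in $L^2$,
whose dissipation does not vanish and which do not converge to the Euler flow.
Conversely, if the pressure exceeds the external pressure inside the fluid and
the Taylor sign condition holds, all finite energy solutions converge, with a
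rate, on the whole time interval of the Euler flow. For a fixed positive surface
tension, convergence holds with no sign condition.

\medskip
\noindent AMS: 35Q35, 35R35, 35B25, 76N10
\end{abstract}

\tableofcontents

\section{Introduction}

A viscous isentropic liquid filling a bounded region $\Omega_t\subset\R^3$ and
subject to a body force $f$ obeys
\begin{equation}\label{NS}
\begin{cases}
\partial_t\rho+\dv(\rho u)=0,\\
\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla p(\rho)=\eps\dv\bS(\nabla u)+\rho f,
\end{cases}
\qquad x\in\Omega_t .
\end{equation}
Here $p(\rho)=\rho^\gamma$ with $\gamma>1$, and
$\bS(L)=\mu(L+L^T)+\lambda(\tr L)I$ with $\mu>0$ and $2\mu+3\lambda\ge0$. The
surface $\Gamma_t=\partial\Omega_t$ moves with the fluid, and
\begin{equation}\label{BC}
\eps\,\bS(\nabla u)\nn=(p(\rho)-p_e-\sigma\kappa)\nn\quad\text{on }\Gamma_t .
\end{equation}
In \eqref{BC}, $\nn$ is the outer unit normal, $\kappa$ is the sum of the principal
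curvatures (positive for a ball), $p_e=p(\rho_e)>0$ is the external pressure and
$\sigma$ is the surface tension coefficient. We take $\eps,\sigma\in[0,1]$.

Setting $\eps=0$ and $f=0$ gives the free surface Euler equations. Throughout,
$(r,U,G_t)$ denotes the density, velocity and domain of a solution of these on
$[0,T]$, with surface tension coefficient $\sigma_0$. We assume that it is
$C^\infty$ up to the boundary, that $r>0$, and that $\partial G_t$ is embedded. Put
\[
q=p(r)-p_e,\qquad\text{so that}\qquad q=\sigma_0\kappa\ \text{ on }\partial G_t .
\]
The liquid is \emph{under tension} where $q<0$. The Taylor sign condition is
\begin{equation}\label{Taylor}
\partial_{\nn}q<0\quad\text{on }\partial G_t,\qquad t\in[0,T].
\end{equation}

Local solutions of the viscous problem go back to Secchi-Valli \cite{SV}. For the
inviscid problem we refer to Lindblad \cite{Li}, Trakhinin \cite{Tr},
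Coutand-Hole-Shkoller \cite{CHS} and Luo-Zhang \cite{LZ}. Without surface tension,
these works assume \eqref{Taylor} at the initial time, and no sign is imposed on
$q$ in the interior.

For rigid walls, Kato \cite{Ka} formulated the inviscid limit in the energy norm.
He assumed that the data converge in $L^2$ and the forces in $L^1_tL^2_x$, and
showed that convergence to a smooth Euler flow is equivalent to the vanishing of
the dissipation. Sueur \cite{Su} obtained a compressible criterion of this type.
Whether the dissipation always vanishes at a smooth no-slip wall is unknown; see
\cite{CB} for a recent discussion. Without boundaries it vanishes whenever the
limit is Lipschitz, and the forced examples of anomalous dissipation in \cite{BD}
have singular limits. For slip conditions, convergence follows from the uniform
conormal estimates of \cite{MR1,WXY}.

Free surfaces have been treated through uniform regularity. Masmoudi-Rousset
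\cite{MR2} did this for incompressible fluids, and Wang-Xin \cite{WX} included
surface tension. For \eqref{NS}-\eqref{BC} with $f=0$, Mei-Wang-Xin \cite{MWX}
proved conormal and Lipschitz bounds uniform in $\eps$ and $\sigma$, and deduced
convergence. Their theorem holds for a short time, for data which satisfy the
Taylor sign condition and are uniformly bounded in norms of high order.

In this paper we consider Kato's question for \eqref{NS}-\eqref{BC}. Since the
viscous layer at a free surface is weak, one might expect convergence whenever the
Euler flow is smooth and satisfies \eqref{Taylor}. This is false. What decides the
question is the sign of $q$ in the \emph{whole} fluid, and anomalous dissipation can
occur while the Euler flow is smooth. A fixed surface tension removes the
obstruction.

\subsection{Reformulation in the energy class}

Let $H(\rho)=\rho^\gamma/(\gamma-1)$ and $H(\rho|r)=H(\rho)-H(r)-H'(r)(\rho-r)$. Set
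\[
E=\int_{\Omega_t}\Big(\frac12\rho|u|^2+H(\rho)+p_e\Big)dx+\sigma|\Gamma_t|,
\qquad
\|f\|=\int_0^T\Big(\int_{\Omega_t}\rho|f|^2dx\Big)^{\frac12}dt .
\]

\begin{definition}\label{defw}
A finite energy solution consists of bounded sets $\Omega_t$ of finite perimeter,
with reduced boundary $\Gamma_t$, and of fields $\rho\ge0$, $u$ and $L$ on
$\Omega_t$, with the following properties. The map $t\mapsto\one_{\Omega_t}$ is
continuous in $L^1$, $E$ is bounded, and for every $t\in[0,T]$
\begin{align}
&\Big[\int_\Omega\rho\psi\Big]_0^t=\int_0^t\!\!\int_\Omega\rho(\partial_t\psi+u\cdot\nabla\psi),
\label{w1}\\
&\Big[\int_\Omega\rho u\cdot\Phi\Big]_0^t=\int_0^t\!\!\int_\Omega
\rho u\cdot(\partial_t+u\cdot\nabla)\Phi+(p(\rho)-p_e)\dv\Phi
-\eps\bS(L):\nabla\Phi+\rho f\cdot\Phi\nonumber\\
&\hspace{30mm}-\sigma\int_0^t\!\!\int_\Gamma(\dv\Phi-\nn\cdot\nabla\Phi\,\nn),
\label{w2}\\
&E(t)+\eps\int_0^t\!\!\int_\Omega\bS(L):L\le E(0)+\int_0^t\!\!\int_\Omega\rho f\cdot u .
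\label{w3}
\end{align}
Here $\psi$ and $\Phi$ are arbitrary smooth functions on $[0,T]\times\R^3$, with
$\nabla\psi$ and $\Phi$ compactly supported.
\end{definition}

Classical solutions have these properties with $L=\nabla u$. We shall use no
relation between $L$ and $u$, and no assumption on the topology of $\Omega_t$.

We consider the two cases $\sigma_0=0$ and $\sigma_0=\sigma>0$. Extend $r$ and $U$
smoothly to $\R^3$, so that $r>0$, $r$ is constant for large $|x|$, and $U$ has
compact support. If $\sigma_0=0$ and \eqref{Taylor} holds, we choose the extension
with $q<0$ outside $\overline{G_t}$. Let $s$ be the signed distance to $\partial G_t$,
positive outside, and let $\vartheta=\min(|s|,1)$. If $\sigma_0=0$, put $\Xi=0$. If
$\sigma_0>0$, put $\Xi=\zeta_0(s)\nabla s$, where $\zeta_0$ is a cut-off supported in a
collar, with $0\le\zeta_0\le1-\vartheta^2$ and $\zeta_0=1-s^2$ near $0$. The distance
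between the two flows is
\begin{gather*}
\cD=\cE+\cV+\sigma\cT,\qquad
\cE=\int_{\Omega_t}\frac12\rho|u-U|^2+H(\rho|r),\\
\cV=\int_{\Omega_t\triangle G_t}\vartheta,\qquad
\cT=\int_{\Gamma_t}(1-\nn\cdot\Xi).
\end{gather*}
Note that $\cE+\cV\to0$ if and only if $\one_\Omega\to\one_G$ in $L^1$,
$\rho\one_\Omega\to r\one_G$ in $L^\gamma$, and
$\sqrt\rho\,u\one_\Omega\to\sqrt r\,U\one_G$ in $L^2$.

\medskip
\noindent\textbf{Notations:} $C$ and $c$ are positive constants independent of $\eps$.
The letter $\zeta$ denotes a smooth cut-off with values in $[0,1]$. Unless stated
otherwise, it equals $1$ on $[-1,1]$ and $0$ outside $(-2,2)$. We write
$\nu=2\mu+\lambda>0$.

\subsection{Main results}

\begin{theorem}[Failure of the Inviscid Limit]\label{thm1}
Let $\sigma_0=0$, and suppose that $q(t_0,x_0)<0$ for some $t_0\in(0,T)$ and
$x_0\in G_{t_0}$. There is $c_0>0$ with the following property. Let $\sigma(\eps)\ge0$
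be any function tending to zero with $\eps$. For all small $\eps>0$ there are
$C^\infty$ solutions $(\rho^\eps,u^\eps,\Omega^\eps_t)$ of \eqref{NS}-\eqref{BC} on
$[0,t_0]$, with $\sigma=\sigma(\eps)$ and smooth forces $f^\eps$, such that
\begin{gather}
\Omega^\eps_0=G_0,\qquad
(\rho^\eps,u^\eps)(0)\to(r,U)(0)\ \text{uniformly},\qquad
\int_0^{t_0}\!\!\int_{\Omega^\eps_t}\rho^\eps|f^\eps|^2\to0,\label{data}\\
\liminf_{\eps\to0}\ \eps\int_0^{t_0}\!\!\int_{\Omega_t^\eps}
\bS(\nabla u^\eps):\nabla u^\eps\ \ge\ c_0 .\label{anom}
\end{gather}
Moreover, $\liminf_{\eps\to0}(\cE+\cV)(t_0)>0$. The same holds at every
$t\in[t_0,T]$ for any continuation as finite energy solutions with $\|f^\eps\|\to0$.
\end{theorem}

\begin{theorem}[Inviscid and Zero Surface Tension Limit]\label{thm2}
Let $\sigma_0=0$. Suppose that $q>0$ in $G_t$ for all $t\in[0,T]$ and that
\eqref{Taylor} holds. Then every finite energy solution satisfies
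\begin{equation}\label{est}
\sup_{0\le t\le T}\cD(t)+\eps\int_0^T\!\!\int_{\Omega_t}\bS(L):L\le CK,
\qquad K:=\cD(0)+\eps+\|f\|^2,
\end{equation}
where $C$ depends only on the Euler flow and on $\gamma,\mu,\lambda,p_e$.
\end{theorem}

\begin{theorem}[Inviscid Limit with Surface Tension]\label{thm3}
Let $\sigma=\sigma_0>0$.

(i) For every smooth Euler flow there are $\delta,C>0$ such that \eqref{est} holds
for every finite energy solution with $K\le\delta$.

(ii) Consider Euler flows depending on $\sigma\in(0,1]$ which are uniformly smooth,
with collars of a fixed width and $r\ge c$, and which satisfy $\partial_\nn q\le-c$
on $\partial G_t$. Then one can take $\delta=c'\sigma^3$, with $c'$ and $C$ independent
of $\sigma$.
\end{theorem}

\begin{remark}
Let $\sigma_0=0$, assume \eqref{Taylor}, and let $q(0)>0$ in $G_0$. Let $T_*$ be the
first time at which $q$ vanishes inside the fluid. By Theorem \ref{thm2} the inviscid
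limit is valid before $T_*$. If $q$ changes sign at $T_*$, then by Theorem \ref{thm1}
it fails immediately afterwards. Theorem \ref{thm1} also shows that the condition
$\partial_\nn q\le0$ is necessary.
\end{remark}

\begin{remark}
The Taylor sign condition and the compatibility conditions involve the data only
near $\partial G_0$. The initial density can therefore be lowered below $\rho_e$ in the
interior without affecting them. Thus Theorem \ref{thm1} applies to many flows
covered by \cite{Li,Tr,LZ}. For such flows, the convergence proved in \cite{MWX} is
unstable under forces which tend to zero in $L^2$.
\end{remark}

\begin{remark}
The following points are not settled here. We do not treat the borderline case in
which $q\ge0$ but the hypotheses of Theorem \ref{thm2} fail. We do not prove that the
power $\sigma^3$ is optimal. Theorems \ref{thm2} and \ref{thm3} apply to solutions for
as long as they exist, and we do not construct global ones. Theorem \ref{thm1} uses
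the force, the compressibility and the free surface. It gives no counterexample with
$f=0$, and none for a rigid no-slip wall.
\end{remark}

\subsection{Sketch of the proof}

{\it Step 1: Cavitation.} In a uniform liquid under tension, a cavity can grow from a
point at constant speed, preceded by a shock. This flow is Taylor's solution
\cite{Ta} of the spherical piston problem, with the piston speed selected by the
pressure $p_e$. Pericak-Spector and Spector \cite{PS} found the analogous solutions in
elastodynamics and observed that they lower the energy and destroy uniqueness; see
also \cite{MT}. Such solutions are singular and change the topology. Whether they
should be regarded as limits of smooth motions is a delicate question \cite{GT}.

{\it Step 2: Many cavities for a short time.} We place about $d^{-3}$ cavities in cells
of size $d$ and let them grow for a time of order $d$. Their shocks dissipate an
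amount of energy independent of $d$. The force which makes the Euler flow uniform in
each cell is bounded and acts only for a time of order $d$, so it is small.

{\it Step 3: Nucleation without change of topology.} We join each center to the
exterior by a thin tube, switch off the shocks in the tubes, and bring the pressure
there to $p_e$. The force needed is small because a line has zero capacity in $\R^3$.
A small vortex then carries a piece of the exterior along each tube to the center.
The free surface is drawn into a complicated shape. This shape never has to be
computed, since it stays in the region where the pressure is $p_e$.

{\it Step 4: Viscous correctors.} We insert a viscous profile into the shocks, as in
Goodman-Xin \cite{GX}, with a width adapted to shocks whose strength degenerates to
zero. A boundary layer then enforces \eqref{BC} exactly.

{\it Step 5: A priori estimates.} Theorems \ref{thm2} and \ref{thm3} follow by the
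relative energy method \cite{Da,FJN}. The relative energy contains the term
$\int(\one_G-\one_\Omega)q$, which is coercive under the hypotheses of Theorem
\ref{thm2}. Related distances between two regular solutions appear in \cite{IPTT,LZ}.
The quantities $\cT$ and $\cV$ come from Fischer-Hensel \cite{FH}. They control the
interface error with the help of viscosity, whereas we use conservation of mass and
a Poincar\'e inequality for sets of finite perimeter.

\medskip
Section 2 introduces the class of motions that we use. Section 3 contains the
inviscid construction and Section 4 the viscous correctors. The a priori estimates
are derived in Section 5, and the theorems are proved in Section 6. The Appendix
treats the piston problem.

\section{Preliminaries}

In Sections 2-4 we assume that $\sigma_0=0$.

\subsection{Motions in Lagrangian coordinates}

The map $x\mapsto(x_1,x_2,\int_0^{x_3}r(0,x_1,x_2,x')dx')$ is a diffeomorphism of $\R^3$
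with Jacobian $r(0,\cdot)$. Let $D$ be the image of $G_0$. We label particles by $a\in D$,
so that $da$ is the mass measure. For a flow map $\eta(t,a)$ write
\[
F=\nabla\eta,\qquad v=\det F,\qquad \pi(v)=v^{-\gamma},\qquad v_e=1/\rho_e ,
\]
and define
\begin{align*}
f[\eta]&=\partial_t^2\eta+\dv(\pi(v)\cof F)=\partial_t^2\eta+\cof F\,\nabla\pi(v),\\
f_\eps[\eta]&=f[\eta]-\eps\dv\big(\bS(\partial_tF\,F^{-1})\cof F\big),\\
E[\eta]&=\int_D\Big(\frac12|\partial_t\eta|^2+\frac{v^{1-\gamma}}{\gamma-1}+p_ev\Big)da .
\end{align*}
Any smooth family $\eta$ of embeddings with $v>0$ solves \eqref{NS} in
$\Omega_t=\eta(t,D)$, with $\rho\circ\eta=1/v$, $u\circ\eta=\partial_t\eta$ and
$f\circ\eta=f_\eps[\eta]$. In particular $\int\rho|f|^2dx=\int|f_\eps[\eta]|^2da$. The
Euler flow $\eta_E$ has $f[\eta_E]=0$, $v=v_e$ on $\partial D$, and constant energy $E_0$.

\begin{definition}
A motion is a continuous map $\eta(t,a)$, injective in $a$, with the following
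properties. It is smooth outside finitely many disjoint graphs $S=\{\varphi=0\}$, where
$\varphi=t-\tau(a)$, $\tau$ is smooth and $\nabla\tau\ne0$. It is smooth up to both sides
of $S$, with $v>0$, and it satisfies \eqref{RH} below.
\end{definition}

Near $S$ we can write $\eta=\eta^-+\varphi_+B$ with $\eta^-$ and $B$ smooth. Let $F^\pm$ and
$v^\pm$ be the traces on $S$ from $\pm\varphi>0$, and let $B_0$ be the trace of $B$. We
regard them as functions of $a$. Since $F^+-F^-=B_0\otimes\nabla\varphi$, the vector
$N=\cof F^\pm\nabla\varphi\neq0$ is the same on both sides, and $v^+-v^-=B_0\cdot N$. The
Rankine-Hugoniot and entropy conditions are
\begin{equation}\label{RH}
B_0=-\big(\pi(v^+)-\pi(v^-)\big)N,\qquad \alpha:=v^--v^+\ge0 .
\end{equation}
They imply that $B_0=-\alpha N/|N|^2$. The strength $\alpha$ is allowed to vanish. We
compute $f[\eta]$ pointwise outside $S$, and call the set where $\eta$ is not smooth its
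\emph{shock set}.

A continuous piecewise smooth map with $v>0$ on both sides of $S$ is a local
homeomorphism, because the determinant is affine on the segment from $F^-$ to $F^+$.
Suppose that it agrees with an injective map on the boundary of a smooth bounded
region. Then a degree argument shows that it is injective there, with the same image
(cf. \cite[\S5.5]{Ci}). Hence, when we alter a motion without moving the boundary, it
suffices to check that $v>0$.

\subsection{The expanding cavity}

We describe radial motions by $z\mapsto R\,z/|z|$, where $R^3=W(t,m)$ and $m=|z|^3$. If the
undeformed density is a constant $\bar r$, then $v=\partial_mW/\bar r$, and the force is
radial, with size
\begin{equation}\label{radial}
\partial_t^2R+3\bar r^{-1}R^2\partial_m\pi(v).
\end{equation}

\begin{lemma}\label{piston}
Let $0<\bar r<\rho_e$ and $J_e=\bar rv_e$. There is a radial motion on $\{z\ne0\}$ with zero
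force and a single shock $|z|=st$, of the form
\[
W=m\quad(|z|\ge st),\qquad W=t^3\mathcal W(m/t^3)\quad(0<|z|<st).
\]
Here $\mathcal W$ is smooth on $[0,s^3]$, $\mathcal W(0)>0$, and $\mathcal W'$ increases
strictly from $J_e$ to a value less than $1$. The energy lost by time $t>0$ is at least
$ct^3$. For $\bar r$ in a compact subset of $(0,\rho_e)$, the constants $c^{-1}$ and $s$ are
bounded.
\end{lemma}

The proof is given in the Appendix.

\subsection{Switching off a shock}

Let $Z_h$ denote the $h$-neighborhood of a set $Z$ of labels.

\begin{lemma}\label{off}
Let $\eta$ be a motion, let $Q$ be a compact set of labels over which $S$ lies in the
interior of the domain of $\eta$, and let $\iota>0$ be small. There is $C$ such that, for
small $h$ and every $Z$ with $Z_{3h}\subset Q$, there is a motion $\tilde\eta$ with the
following properties.

(i) It is smooth near the part of $S$ over $Z_h$.

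(ii) It equals $\eta$ outside the set $\{a\in Z_{3h},\ |\varphi|<h\}$.

(iii) On that set its first derivatives are bounded by $C$, its second derivatives are
bounded by $C/h$ outside $S$, and $\tilde v\ge v^+-\iota$.
\end{lemma}

\pf Choose $\chi(a)\in[0,1]$ with $\chi=0$ on $Z_{2h}$, $\chi=1$ outside $Z_{3h}$, and
$|\nabla^k\chi|\le C_kh^{-k}$. Put $\beta=\chi\alpha$. Define $v_\beta^+$ and
$v_\beta^-=v_\beta^++\beta$ by
\[
\int_0^1\pi'(v_\beta^++x\beta)\,dx=\int_0^1\pi'(v^++x\alpha)\,dx .
\]
Since $\pi''>0$, the solution depends smoothly on $(v^+,\alpha,\beta)$, also at $\alpha=0$, and
$v^+\le v^+_\beta\le v_\beta^-\le v^-$. The chords of $\pi$ over $[v^+,v^-]$ and
$[v_\beta^+,v_\beta^-]$ are parallel.

Take $\psi\in C_c^\infty(-1,1)$ with $\psi(x)=x$ near $0$ and $-\iota'\le\psi'\le1$. For a small
constant $c$, add to $\eta$ on the side $\pm\varphi>0$ the term
\[
(v_\beta^\pm-v^\pm)\frac N{|N|^2}\;ch\,\psi\Big(\frac\varphi{ch}\Big).
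\]
The values of $\eta$ on $S$ and the vector $N$ are unchanged. The new traces of $v$ are
$v_\beta^\pm$, and the new jump is $-\beta N/|N|^2$. Since the chords are parallel,
\eqref{RH} still holds. The new Jacobian is
\[
v^\pm+\psi'\,(v_\beta^\pm-v^\pm)+O(c+h).
\]
This gives (ii) and (iii) if $\iota'$ and $c$ are small.

Over $Z_{2h}$ we have $\beta=0$, so the new map is in $W^{2,\infty}$ there. Mollify it at a much
smaller scale, using a cut-off which is supported over $Z_{2h}$ and equals $1$ near the part
of $S$ over $Z_h$. This gives (i) and preserves the other properties. \qed

\section{Inviscid motions with cavities}

\begin{proposition}\label{inviscid}
Under the hypothesis of Theorem \ref{thm1} there is $c_0>0$ such that, for every $\delta>0$,
there is a motion $\eta$ on $[0,t_2]\times\overline D$, for some $t_2>t_0$, with the following
properties. Its shock set is a compact subset of $(0,t_2]\times D$. It satisfies $v=v_e$ on
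$\partial D$ and $\eta(0,D)=G_0$. Finally,
\begin{gather*}
\|f[\eta]\|_{L^2((0,t_0)\times D)}+\|(\eta-\eta_E)(0)\|_{C^1}
+\|\partial_t(\eta-\eta_E)(0)\|_{C^0}\le\delta,\\
E[\eta](t_0)\le E_0-c_0 .
\end{gather*}
\end{proposition}

\pf We alter $\eta_E$ in five steps and denote the current map by $\eta$. Each small parameter
is chosen after the earlier ones have been fixed, and $o(1)$ refers to the current parameter.
Every alteration changes $f[\eta]$ by $o(1)$ in $L^2$. Apart from the insertion of cavities in
Step 2, it keeps the energy density at time $t_0$ bounded, and changes it either by $o(1)$ or
on a set of measure $o(1)$. So it changes $E[\eta](t_0)$ by $o(1)$. Only Step 1 affects the
initial data.

\medskip
{\it Step 1: A collar with pressure $p_e$.} Extend $\eta_E$ to a smooth family of embeddings of
a neighborhood of $\overline D$. Let $(y,n)$ be normal coordinates near $\partial D$, with $n>0$
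outside and volume element $j\,dy\,dn$. Define $n^*(t,y,n)$ by
\[
\int_0^{n^*}v(t,y,x)j(y,x)\,dx=v_e\int_0^nj(y,x)\,dx .
\]
The composition of $\eta_E$ with $(y,n)\mapsto(y,n^*)$ has Jacobian $v_e$. Since $v=v_e$ at $n=0$,
we have $n^*-n=O(n^2)$. Let $\eta$ be the composition of $\eta_E$ with
\[
(y,n)\mapsto\big(y,\ n+\zeta(n/\delta_1)(n^*-n)\big).
\]
This map fixes $\partial D$, is $O(\delta_1)$-close to the identity in $C^1$, and has bounded
second derivatives. We now have $v=v_e$ for $|n|\le\delta_1$.

Until Step 5 we work on the larger set $D_1=\overline D\cup\{0<n<\delta_1\}$. There $f[\eta]$ is
bounded and supported in $|n|\le2\delta_1$, so it is $o(1)$ in $L^2((0,T)\times D_1)$.

\medskip
{\it Step 2: Cells and cavities.} By hypothesis there is a ball of labels, compactly contained
in $D$ and independent of $\delta_1$, on which $v(t_0,\cdot)\ge v_e+c$. Choose in this ball at
least $cd^{-3}$ points $a_j$ such that the cells $\{|z|\le2d\}$ are disjoint, where
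$z=F(t_0,a_j)(a-a_j)$. Let $P_j$ be the Taylor polynomial of $\eta$ of degree one at $(t_0,a_j)$.
In each cell add to $\eta$ the term
\[
\zeta\big((t-t_0)/d\big)\,\zeta(|z|/d)\,(P_j-\eta).
\]
It is $O(d)$ in $C^1$ and $O(1)$ in $C^2$, and it lasts for a time $4d$. Hence it changes $f[\eta]$
by $O(d^{1/2})$ in $L^2$.

For $|t-t_0|\le d$ and $|z|\le d$ we now have $\eta=x_j+(t-t_0)U_j+z$. This is a uniform flow, whose
density $r_j$ lies in a fixed compact subset of $(0,\rho_e)$. Put $t_1=t_0-c_1d$ and $t_2=t_0+c_1d$.
Replace the term $z$ by the motion of Lemma \ref{piston} with $\bar r=r_j$, started at time $t_1$.
We fix $c_1<\frac12$ so small that the shocks stay in $|z|<d/2$ up to time $t_2$.

The result is a motion on $[0,t_2]\times(D_1\setminus\{a_j\})$, with the same force. Each cell loses
energy at least $cd^3$ by time $t_0$. Therefore
\[
E[\eta](t_0)\le E_0-2c_0+o(1),
\]
with $c_0>0$ independent of $\delta_1$ and $d$.

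\medskip
{\it Step 3: Cores with pressure $p_e$.} We alter each cavity in the region $|z|<4h$,
$t>t_1-4h$. The motion of Lemma \ref{piston} is invariant under dilations of $(t-t_1,z)$. So we
construct the alteration for $h=1$, with $t_1=0$ and for all times, and then rescale it.

Apply Lemma \ref{off} to $Z=\{1\le|z|\le3\}$, with cut-offs and mollifier radial in $z$. We get a
radial motion $W^\flat$ which is smooth for $1\le m\le27$, equals $W$ outside a compact subset of
$\{t>0,\ 0<m<64\}$, and has $\partial_mW^\flat>J_e$ for $m>0$. Let $\zeta_1(m)$ be a cut-off which
vanishes for $m\le8$ and equals $1$ near $m=27$. Define $W^\sharp$ by
\[
W^\sharp=W^\flat\quad(m\ge27),\qquad
\partial_mW^\sharp=J_e+\zeta_1(\partial_mW^\flat-J_e)\quad(m\le27).
\]
Then $W^\sharp$ is smooth for $0\le m\le27$, and
\[
W^\sharp(t,0)=W^\flat(t,0)+\int_0^{27}(1-\zeta_1)(\partial_mW^\flat-J_e)\,dm>0 .
\]
Choose a smooth function $W^c(m)$ with positive derivative, equal to $J_em$ for $m\le8$ and to $m$
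for $m\ge27$. During $-4\le t\le-3$, pass from $m$ to $W^c$ by convex combinations. For $t\ge-3$, use
$(1-\omega^3)W^c+\omega^3W^\sharp$, where $\omega(t)$ is a cut-off equal to $0$ for $t\le-2$ and to $1$
for $t\ge-1$.

This motion is smooth, also at $z=0$, for $t\le-2$. For $|z|\le2$ and $t\ge-3$ it has the form
$R^3=R_0(t)^3+J_e|z|^3$, with $R_0\ge0$ smooth. In particular $v=v_e$ there.

The force is supported in $|z|\le4$. By \eqref{radial} it is bounded by $C(1+|z|^{-1})$ on bounded
time intervals. For large $t$ and $m\le27$ we have $R\sim t$. Also $\partial_m^2W^\sharp$, and
$W^\sharp-W$ together with its time derivatives, are $O(t^{-3})$. So the force is $O(t^{-1})$ for large
$t$. Thus the force is bounded in $L^\infty_tL^2_z$, and $\partial_tR$, $v$ and $1/v$ are bounded. After
rescaling, the force is $O(h^{1/2})$ in $L^\infty_tL^2_a$.

Put $t_*=t_1-2h$. We may assume that $t_*>t_0/2$. The motion is now smooth on $[0,t_*]\times D_1$, and
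$v=v_e$ in a fixed neighborhood of each $a_j$ for $t\ge t_*-h$. Its shock set is compact and stays away
from the labels $a_j$.

\medskip
{\it Step 4: Tubes with pressure $p_e$.} Choose distinct parallel lines $\Lambda_j$ through the points
$a_j$. Apply Lemma \ref{off}, with parameter $h'$, to the parts of these lines which lie under the shock
set. For this we decrease $t_2$ slightly. The force changes by $O(1/h')$ on a space-time set of measure
$O(h'^3)$, hence by $O(h'^{1/2})$ in $L^2$. Now $\eta$ is smooth near the lines, except at the points
$a_j$ for $t\ge t_*$.

Use Cartesian coordinates $(y,y_3)\in\R^2\times\R$ in which $\Lambda_j=\{y=0\}$. The function $v$ is smooth
near $\Lambda_j$ for all times, since it is constant near $a_j$ for $t\ge t_*-h$. By the implicit function
theorem, for small $|y|$ there is a smooth $g(t,y,y_3)>0$ such that
\[
g^2\int_0^1v(t,xgy,y_3)\,x\,dx=\frac{v_e}2 .
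\]
In polar coordinates this says that the composition of $\eta$ with $(y,y_3)\mapsto(gy,y_3)$ has Jacobian
$v_e$. We have $g=1$ near those points of $\Lambda_j$ around which $v\equiv v_e$. This includes the collar
of Step 1, and the point $a_j$ for $t\ge t_*-h$.

Take a logarithmic cut-off $\zeta_2(|y|)$, equal to $1$ for $|y|\le\delta_2^2$ and to $0$ for
$|y|\ge\delta_2$, with
\[
|y||\nabla\zeta_2|+|y|^2|\nabla^2\zeta_2|\le C/|\log\delta_2| .
\]
Let $\omega(t)$ be a cut-off which vanishes near $0$ and equals $1$ for $t\ge t_0/4$. Compose $\eta$ with
\[
\Theta_t(y,y_3)=\big((1+\omega\zeta_2(g-1))\,y,\ y_3\big).
\]
We have $\nabla\Theta_t=\operatorname{diag}(\tilde g,\tilde g,1)+o(1)$, where $\tilde g$ lies between $1$ and
$g$. The map is monotone on each ray in the $y$-plane, so it is a diffeomorphism of the tube. It differs
from the identity only in a fixed compact set on which $\eta$ is smooth. Its second space-time derivatives
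are bounded by
\[
C+\frac{C\,\one_{\{\delta_2^2\le|y|\le\delta_2\}}}{|y|\,|\log\delta_2|}.
\]
Hence the force changes by $O(|\log\delta_2|^{-1/2})$ in $L^\infty_tL^2_a$. We now have
\begin{equation}\label{tube}
v=v_e\quad\text{in the tubes }\{|y|<\delta_2^2\}\cap D_1,\qquad t\ge t_0/4 .
\end{equation}

{\it Step 5: Carrying the exterior to the centers.} Follow $\Lambda_j$ from $a_j$ to the first point $b_j$
at which $n=\delta_1/2$. Then $b_j\notin\overline D$. Let $\gamma_j(t)$ move smoothly along this segment, with
$\gamma_j=b_j$ for $t\le t_0/3$ and $\gamma_j=a_j$ for $t\ge t_0/2$. Let $\Psi_t$ be the flow of
\[
V=\sum_j\operatorname{curl}\Big(\frac12\,\zeta\big(|a-\gamma_j|/\delta_3\big)\,
\gamma_j'\times(a-\gamma_j)\Big).
\]
This field is divergence free. For small $\delta_3$ it is supported in the tubes \eqref{tube}. It equals
$\gamma_j'$ at $a=\gamma_j$, so $\Psi_t(b_j)=\gamma_j(t)$. Hence the compact set $\Psi_t(\overline D)\subset D_1$
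contains no $a_j$ for $t\ge t_0/2$. The final map is
\[
\hat\eta(t,a)=\eta(t,\Psi_t(a)),\qquad a\in\overline D .
\]
It is a motion on $\overline D$, with the same shock set as $\eta$ and with Jacobian $v\circ\Psi_t$. A point
of $\partial D$ is either left fixed by $\Psi_t$ or moved inside a tube. In both cases the Jacobian is $v_e$.
Finally,
\[
f[\hat\eta]=\Big(f[\eta]+2\partial_tF\,V+\nabla^2\eta(V,V)
+F(\partial_tV+V\cdot\nabla V)\Big)\circ\Psi_t .
\]
The new terms occur only for $t\le t_0/2$, when $\eta$ is smooth. They are $O(1/\delta_3)$ on a set of volume
$O(\delta_3^3)$, hence $o(1)$ in $L^2$. The sets $\Psi_{t_0}(D)$ and $D$ differ by a set of measure $o(1)$, so
the energy changes by $o(1)$. This proves the proposition. \qed

\section{Viscous correctors}

\begin{proposition}\label{viscous}
Let $\eta$ be a motion as in Proposition \ref{inviscid}. For small $\eps>0$ and $\sigma\ge0$ there is a smooth
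family of embeddings $\eta^\eps$ on $[0,t_0]\times\overline D$ which equals $\eta$ on $\partial D$ and satisfies
\eqref{BC}. As $\eps,\sigma\to0$,
\begin{gather*}
f_\eps[\eta^\eps]\to f[\eta]\ \text{ in }L^2,\qquad E[\eta^\eps](t_0)\to E[\eta](t_0),\\
\|(\eta^\eps-\eta)(0)\|_{C^1}+\|\partial_t(\eta^\eps-\eta)(0)\|_{C^0}\to0 .
\end{gather*}
\end{proposition}

We add two correctors with disjoint supports. We show that $f_\eps[\eta^\eps]$, $\partial_t\eta^\eps$, $v^\eps$ and
$1/v^\eps$ are uniformly bounded. Away from $S$ and $\partial D$, $\eta^\eps$ tends to $\eta$ with all derivatives.
The first two limits then follow by dominated convergence.

\subsection{The shock layer}

For $\theta\in[0,1]$ put $v_\theta=v^--\alpha\theta$. Since $\pi''>0$,
\begin{equation}\label{chord}
(1-\theta)\pi(v^-)+\theta\pi(v^+)-\pi(v_\theta)=\alpha^2\theta(1-\theta)k(\theta,a),
\end{equation}
where $k$ is smooth and positive, also where $\alpha=0$. Let $\theta(X,a)\in(0,1)$ solve
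\begin{equation}\label{profile}
\nu\theta'=\theta(1-\theta)\,k(\theta,a)\,v_\theta,\qquad{}'=\partial_X .
\end{equation}
We translate it so that $\int(\theta-\one_{X>0})dX=0$. Then $g=\int_{-\infty}^X(\theta-\one_{X>0})$ decays
exponentially as $X\to\pm\infty$, together with all its derivatives in $(X,a)$. Set
\[
\ell=(\alpha^2+\eps)^{1/2},\qquad w=\frac\eps\ell,\qquad X=\frac\varphi w,\qquad
\eta^\eps=\eta+\zeta_3\,wB\,g(X,a).
\]
Here $\zeta_3$ is a fixed cut-off, equal to $1$ near the shock set for $t\le t_0$, and supported in a small
neighborhood of that set.

Where $\zeta_3=1$ we have $\eta^\eps=\eta^-+wB\int_{-\infty}^X\theta$, which is smooth. Near the points of $S$ where
$\eta$ is smooth, $B$ vanishes to infinite order on $S$. Since $|X|\ge|\varphi|/\sqrt\eps$, the corrector is smooth
and $O(\eps^\infty)$ in every $C^k$ near such points, and also away from $S$. So it suffices to work where
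$\zeta_3=1$. All derivatives below are taken outside $S$, and $\partial$ denotes a space-time derivative.

We have $w\le\ell$, $|\partial^j\ell|\le C\ell^{1-j}$ and $|B|\le C\ell(1+|X|)$. Moreover,
\[
\partial X=\frac{\partial\varphi}w+X\frac{\partial\ell}\ell .
\]
It follows that $\partial(wBg)=B_0(\theta-\one_{X>0})\partial\varphi+Z$, where
$|\partial^jZ|\le Cw^{1-j}e^{-c|X|}$ for $j\le2$. Therefore
\begin{equation}\label{expand}
\partial\eta^\eps=(\partial\eta)^-+\theta B_0\,\partial\varphi+R,\qquad
\eps\,\partial_tF^\eps=\ell\theta'B_0\otimes\nabla\varphi+R',
\end{equation}
where $(\partial\eta)^-$ is the trace on $S$, and
\[
|R|+|R'|\le C(w+|\varphi|),\qquad |\partial R|+|\partial R'|\le C .
\]
In particular $v^\eps=v_\theta+O(w+|\varphi|)$ is bounded above and below.

The flux $P=\big(\pi(v)I-\bS(\eps\partial_tF\,F^{-1})\big)\cof F$ is a smooth function of $(F,\eps\partial_tF)$. Let
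$P_0(X,\ell,a)$ be its value on the leading terms of \eqref{expand}. The gradients of these leading terms are
$O(1+w^{-1}e^{-c|X|})$, so $\nabla(P-P_0)$ is bounded. Also $|P_0'|\le C\alpha e^{-c|X|}$. Hence
\[
f_\eps[\eta^\eps]=w^{-1}\big(\theta B_0+P_0\nabla\varphi\big)'+O(1).
\]
For $F=F^-+\theta B_0\otimes\nabla\varphi$ we have $\cof F\,\nabla\varphi=N$ and $F^{-T}\nabla\varphi=N/v_\theta$. Using
\eqref{RH}, \eqref{chord} and \eqref{profile}, we obtain
\begin{align*}
\theta B_0+P_0\nabla\varphi
&=\Big(\pi(v_\theta)-\theta\big(\pi(v^+)-\pi(v^-)\big)+\frac{\nu\ell\alpha\theta'}{v_\theta}\Big)N\\
&=\big(\pi(v^-)+\alpha(\ell-\alpha)\theta(1-\theta)k\big)N .
\end{align*}
Since $\alpha(\ell-\alpha)/w=\alpha\ell/(\ell+\alpha)\le\alpha$, the force $f_\eps[\eta^\eps]$ is uniformly bounded.

\subsection{The boundary layer}

Let $\delta=(\eps+\sigma)^{1/2}$. In the normal coordinates $(y,n)$ of $\partial D$, put
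\[
\eta^\eps=\eta+n\,\zeta(n/\delta)\,\bb(t,y).
\]
The free surface and its curvature are unchanged. On $\partial D$ write
\[
N=\cof F\,\nabla n=|N|\nn,\qquad \Pi=I-\nn\otimes\nn,\qquad L=\partial_tF\,F^{-1}.
\]
Then $F^\eps=F+\bb\otimes\nabla n$ and $v^\eps=v_e+\bb\cdot N$. The new velocity gradient is
\[
L^\eps=L+\mathbf c\otimes\nn,\qquad \mathbf c=\frac{|N|}{v^\eps}(\partial_t\bb-L\bb),
\]
as one checks by multiplying by $F^\eps$. Since $\tr L^\eps=\partial_t\log v^\eps$, the normal and tangential parts of
\eqref{BC} are
\begin{align}
\eps\nu\,\partial_t\log v^\eps&=\pi(v^\eps)-p_e-\sigma\kappa+2\mu\eps\tr(\Pi L),\label{normal}\\
\Pi(\partial_t\bb-L\bb)&=-\frac{v^\eps}{|N|}\,\Pi(L+L^T)\nn .\label{tangent}
\end{align}

Equation \eqref{normal} is a scalar ODE for $v^\eps$. It is damped, since $\pi'<0$. Its source
$-\sigma\kappa+2\mu\eps\tr(\Pi L)$ is $O(\delta^2)$ in every $C^k$. Extend the source to $t\ge-1$ so that it vanishes near
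$t=-1$, and start from $v^\eps=v_e$. Then $v^\eps-v_e=O(\delta^2)$. Each derivative of $\log v^\eps$ in $(t,y)$ solves a linear
equation with the same damping. By induction, $v^\eps-v_e=O(\delta^2)$ in every $C^k$.

This determines $\bb\cdot N$. Then \eqref{tangent} is a linear ODE for $\Pi\bb$, which we solve with $\Pi\bb(0)=0$. Thus
$\bb$ is bounded in every $C^k$, while $\bb\cdot N$ and $\bb(0)$ are $O(\delta^2)$.

In the layer, $F^\eps$ is bounded and
\[
v^\eps=v+\partial_n\big(n\zeta(n/\delta)\big)\,\bb\cdot N+R,\qquad |R|\le C\delta,\quad|\nabla R|\le C .
\]
So $v^\eps-v=O(\delta)$ and $\nabla v^\eps=O(1)$. Also $\partial_t^2\eta^\eps$ is bounded, and the viscous term is
$O(\eps/\delta)$. Hence $f_\eps[\eta^\eps]$ is bounded. The initial data converge because $\bb(0)=O(\delta^2)$ and
$\partial_t(\eta^\eps-\eta)=O(\delta)$. This proves Proposition \ref{viscous}. \qed

\section{A priori Estimates}

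We fix a finite energy solution. We shall use the inequalities
\begin{equation}\label{elem}
|\rho-r|\le C\big(H(\rho|r)^{1/2}+H(\rho|r)\big),\qquad \rho\le C(1+H(\rho|r)).
\end{equation}
If $\sigma_0>0$, we also have
\begin{equation}\label{tilt}
1-\nn\cdot\Xi=\tfrac12\big(|\nn-\Xi|^2+1-|\Xi|^2\big)\ge\tfrac12\big(|\nn-\Xi|^2+\vartheta^2\big).
\end{equation}

\subsection{Relative energy estimate}

Define
\begin{equation}\label{F}
\cF=\cE+\sigma\cT+\int_{\R^3}(\one_G-\one_\Omega)(q-\sigma\dv\Xi).
\end{equation}
In both of our cases $q-\sigma\dv\Xi$ vanishes on $\partial G_t$. So the last integral is $O(\cV)$, and $|\cF|\le C\cD$.

\begin{lemma}\label{rel}
For every $t\in[0,T]$,
\[
\cF(t)+\frac\eps2\int_0^t\!\!\int_\Omega\bS(L):L\le\cF(0)+C\int_0^t(\cD+\eps)
+\|f\|\sup_{[0,t]}(2\cE)^{1/2}.
\]
The constant depends only on bounds for the extended Euler flow and for $\Xi$.
\end{lemma}

\pf Expanding $\cE$ and using the divergence theorem, we find
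\[
\cF=E-\int_\Omega\rho u\cdot U+\int_\Omega\rho\Big(\frac{|U|^2}2-H'(r)\Big)+\int_Gq-\sigma_0|\partial G| .
\]
Let $w=u-U$ and $D_t=\partial_t+U\cdot\nabla$, and put
\[
R_0=D_tr+r\dv U,\qquad R_1=D_tU+\nabla H'(r).
\]
These vanish in $G_t$ and are $O(\vartheta)$ outside. We have
\[
\rho D_tH'(r)=D_tq+(\rho-r)H''(r)(R_0-r\dv U).
\]
Write $e(\nn)=\dv U-\nn\cdot\nabla U\,\nn$. Use \eqref{w3}, then \eqref{w2} with $\Phi=U$, and then \eqref{w1} with
$\psi=|U|^2/2-H'(r)$. It follows that $\cF(t)-\cF(0)\le\int_0^t(I_1+I_2+I_3)$, where
\begin{align*}
I_1&=\int_\Omega\rho f\cdot w-\eps\,\bS(L):(L-\nabla U),\\
I_2&=-\int_\Omega\rho\,w\cdot\nabla U\,w+(\gamma-1)H(\rho|r)\dv U+\rho\,w\cdot R_1+(\rho-r)H''(r)R_0,\\
I_3&=\int(\one_G-\one_\Omega)(D_tq+q\dv U)+\sigma\int_\Gamma e(\nn)-\sigma_0\int_{\partial G}e(\nn).
\end{align*}
The form $\bS(L):L'$ is symmetric and nonnegative. So the Cauchy-Schwarz inequality handles $I_1$. By \eqref{elem},
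$|I_2|\le C(\cE+\cV)$. It remains to show that $|I_3|\le C(\cV+\sigma\cT)$.

If $\sigma_0=0$, this is clear, because $q=D_tq=0$ on $\partial G_t$ and $\cT=|\Gamma|$. Let $\sigma_0=\sigma>0$, and put
\[
Y=(\dv U+\Xi\cdot\nabla U\,\Xi)\,\Xi-(\nabla U+\nabla U^T)\,\Xi .
\]
Then
\[
e(\nn)=Y\cdot\nn+(\dv U+\Xi\cdot\nabla U\,\Xi)(1-\nn\cdot\Xi)-(\nn-\Xi)\cdot\nabla U\,(\nn-\Xi).
\]
By \eqref{tilt} and the divergence theorem,
\begin{equation}\label{I3}
I_3=\int(\one_G-\one_\Omega)A+O(\sigma\cT),\qquad A=D_tq+q\dv U-\sigma\dv Y .
\end{equation}

We claim that $A=0$ on $\partial G_t$. Let $G^\beta_t$ be a smooth deformation of $G_t$, with parameter $\beta$, which is
transported by $U$. Put
\[
\Phi(\beta,t)=\sigma|\partial G_t^\beta|-\int_{G^\beta_t}q .
\]
The condition $q=\sigma\kappa$ gives $\partial_\beta\Phi(0,t)=0$ for all $t$. On the other hand, the computation leading to
\eqref{I3} gives $\partial_t\Phi=-\int_{G_t^\beta}A+O(\beta^2)$. So the first variation of $\int_{G_t}A$ vanishes. At a given time
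the deformation is arbitrary, and the claim follows. Hence $|A|\le C\vartheta$, which completes the proof. \qed

\subsection{Estimates for the free surface}

Let $\sigma_0>0$ and fix a time. Apply the Sobolev inequality in $BV(\R^3)$ to $|\one_\Omega-\one_G|$, multiplied by a cut-off
which vanishes for $\vartheta\le\delta/2$ and equals $1$ for $\vartheta\ge\delta$. By \eqref{tilt}, this gives
\begin{equation}\label{iso}
\big|(\Omega\triangle G)\cap\{\vartheta\ge\delta\}\big|^{2/3}\le C_\delta(\cT+\cV).
\end{equation}
Put $M=\rho\one_\Omega-r\one_G$ and $\|M\|_*=\sup\{\int M\psi:\|\psi\|_{C^1}\le1\}$.

\begin{lemma}\label{poincare}
Let $\mathcal Y=\cE+\cV+\cT$. For every $\iota>0$ there is $C_\iota$ such that
\[
\cV\le\iota\,\mathcal Y+C_\iota\big(\|M\|_*^2+\mathcal Y^{3/2}+\mathcal Y^2\big).
\]
\end{lemma}

\pf Use normal coordinates $(y,s)\in\partial G\times(-\delta,\delta)$. We use the slicing theory of sets of finite perimeter
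\cite{AFP}. For almost every $y$, the function $\one_\Omega(y,\cdot)$ has finitely many jumps. They are exits from $\Omega$, where
$\nn\cdot\nabla s>0$, and entries, where $\nn\cdot\nabla s<0$.

At an entry, $1-\nn\cdot\Xi\ge1$. By the area formula, the integral over $y$ of the number of entries is at most $C\cT$. On a line
with an entry, there are at most twice as many exits as entries. Let $\Gamma'$ be the part of $\Gamma$ in the collar which lies on
such lines or has $\nn\cdot\nabla s<\frac12$. Then $|\Gamma'|\le C\cT$. The rest of $\Gamma$ in the collar meets almost every line at
most once, so its area over a set $Q\subset\partial G$ is at most $C|Q|$.

Define the height function
\[
h(y)=\int(\one_\Omega-\one_G)(y,s)\,\zeta(2s/\delta)\,ds .
\]
Let $\Gamma_Q$ and $\Gamma'_Q$ be the parts of $\Gamma$ and $\Gamma'$ in $Q\times(-\delta,\delta)$, and let $\cT_Q$ be the contribution of
$\Gamma_Q$ to $\cT$. By \eqref{tilt},
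\[
|\nabla h|(Q)\le C\int_{\Gamma_Q}|\nn-\nabla s|\le C|Q|^{1/2}\cT_Q^{1/2}+C|\Gamma'_Q| .
\]
Cover $\partial G$ by discs $Q$ of radius $\ell$ with bounded overlap. Let $h_Q$ be an average of $h$ against a smooth bump function
supported in $Q$. In two dimensions, $\|h-h_Q\|_{L^2(Q)}\le C|\nabla h|(Q)$. Since $r(\one_\Omega-\one_G)=M-\one_\Omega(\rho-r)$,
\eqref{elem} gives
\[
|h_Q|\le C_{\ell,\delta}\|M\|_*+C_\ell\big(\delta^{1/2}\cE^{1/2}+\cE\big).
\]
Summing over the discs, we obtain
\begin{equation}\label{height}
\|h\|_{L^2}^2\le C\ell^2\cT+C_\ell\,\delta\,\cE+C_{\ell,\delta}\big(\|M\|_*^2+\mathcal Y^2\big).
\end{equation}

Call $y$ good if $\one_\Omega(y,s)=\one_{s<s_0}$ on $(-\delta,\delta)$ for some $|s_0|<\delta/2$. Then $h(y)=s_0$, and this segment
contributes at most $Ch(y)^2$ to $\cV$. Any other segment either has an entry or contributes at least $c\delta^2$ to $\cV$. So the
remaining $y$ have measure at most $C(\cT+\delta^{-2}\cV)$. For $\delta'<\delta$, we split $\cV$ at $\vartheta=\delta'$ and use \eqref{iso}:
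\[
\cV\le C\|h\|_{L^2}^2+C\delta'^2(\cT+\delta^{-2}\cV)+C_{\delta'}\mathcal Y^{3/2}.
\]
Now insert \eqref{height} and choose $\ell$, $\delta$ and $\delta'$ small, in this order. \qed

\section{Proof of the Main Results}

\noindent\textbf{Proof of Theorem \ref{thm1}}: For each integer $k$, apply Proposition \ref{inviscid} with $\delta=1/k$, and then
Proposition \ref{viscous}. For fixed $k$ the free surface does not depend on $\eps$, so $\sigma(\eps)|\Gamma_t|\to0$ uniformly in $t$.
Let $k=k(\eps)$ tend to infinity slowly enough. We obtain smooth solutions which satisfy \eqref{data} and
\[
E^\eps(0)\to E_0,\qquad \limsup_{\eps\to0}E^\eps(t_0)\le E_0-c_0 .
\]
For smooth solutions \eqref{w3} is an equality. It bounds the kinetic energy uniformly, so the work of the force tends to zero.
This gives \eqref{anom}.

For any continuation with $\|f^\eps\|\to0$, \eqref{w3} and \eqref{anom} give $\limsup E^\eps(t)\le E_0-c_0$ for all $t\ge t_0$. If
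$(\cE+\cV)(t)$ tended to zero along a subsequence, the bulk part of $E^\eps(t)$ would tend to $E_0$. This is impossible. \qed

\noindent\textbf{Proof of Theorem \ref{thm2}}: The hypotheses and the choice of extension give $q\ge c\vartheta$ in $G_t$ and
$q\le-c\vartheta$ outside. Hence $\cF\ge c\cD$ by \eqref{F}. Lemma \ref{rel}, Young's inequality and Gronwall's inequality give
\eqref{est}. \qed

\noindent\textbf{Proof of Theorem \ref{thm3}}: (i) Write $\cD^*(t)$ and $\cV^*(t)$ for the suprema of $\cD$ and $\cV$ over $[0,t]$. Since
$\cD\le\cF+C\cV$, Lemma \ref{rel} gives
\begin{equation}\label{g1}
\cD^*(t)\le C\Big(K+\int_0^t\cD+\cV^*(t)\Big).
\end{equation}
By Gronwall's inequality, $\cD^*\le C(K+\cV^*)$.

By \eqref{w1}, $\partial_tM+\dv(MU)=-\dv(\rho\one_\Omega(u-U))$. Test this equation with functions transported by $U$. For $K\le1$ the total
mass is bounded and $\|M(0)\|_{L^1}\le C\cD(0)^{1/2}$. Therefore
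\[
\|M(t)\|_*^2\le C\Big(K+\int_0^t\cE\Big).
\]
Suppose that $K\le\delta_0$ and $\cV^*(t)\le\delta_0$. Then $\mathcal Y\le C\delta_0$ on $[0,t]$. Use Lemma \ref{poincare} in \eqref{g1}, choosing
first $\iota$ and then $\delta_0$ small. We obtain $\cD^*(t)\le C(K+\int_0^t\cD)$, and hence $\cD^*(t)\le C_1K$, with $C_1\ge1$ independent of $t$.

The function $\cV$ is continuous in time. So if $C_1K<\delta_0$, the bound $\cV^*\le\delta_0$ persists up to time $T$. The dissipation is then
bounded by Lemma \ref{rel}.

(ii) If $\sigma$ is bounded below, the constants in (i) are uniform. For small $\sigma$, the function $q-\sigma\dv\Xi$ has the sign of $-s$ and is
comparable to $\vartheta$ in a fixed collar $\{\vartheta<\delta_0\}$. Let $\mathcal A=|(\Omega\triangle G)\cap\{\vartheta\ge\delta_0\}|$. Then
$\cF\ge c\cD-C\mathcal A$. From \eqref{iso} and $\mathcal A\le C\cV$ we get
\[
\mathcal A\le C\cV^{1/3}(\cT+\cV)\le C(\cV/\sigma^3)^{1/3}\,\cD .
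\]
Hence $\cF\ge\frac c2\cD$ as long as $\cV\le c_2\sigma^3$, for a small constant $c_2$. On such a time interval, Lemma \ref{rel} gives $\cD\le CK$,
with $C$ independent of $\sigma$. If $K\le c'\sigma^3$ with $c'$ small, continuity of $\cV$ extends this bound to $[0,T]$. \qed

\section{Appendix}

\noindent\textbf{Proof of Lemma \ref{piston}}: The piston problem is classical \cite{Ta}. We give the argument because we need every piston
pressure above the ambient one. By scaling we may take $\bar r=1$.

For $\rho^+>1$, the shock moving into the fluid at rest has speed $s$ and back velocity $u^+$, where
\[
s^2=\rho^+\frac{p(\rho^+)-1}{\rho^+-1},\qquad u^+=s\Big(1-\frac1{\rho^+}\Big).
\]
Behind the shock, let the density and radial velocity depend on $\xi=|x|/t$. Put $y=s-\xi$, $w=\xi-u$ and $\mathsf c^2=p'(\rho)$. The Euler
equations become
\begin{equation}\label{ode}
\frac{du}{dy}=\frac{2\mathsf c^2u}{\xi(\mathsf c^2-w^2)},\qquad \frac{dH'(\rho)}{dy}=w\frac{du}{dy}.
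\end{equation}
By convexity of $p$, $0<w<\mathsf c/\sqrt{\rho^+}$ at $y=0$. As long as $w>0$, the functions $u$, $\rho$ and $\mathsf c$ increase strictly, and
$dw/dy\le-1$. Moreover $u^+\le u\le\xi\le s$. So the solution remains regular until $w$ vanishes, transversally, at some $\xi=b>0$.

The sphere $|x|=bt$ moves with the fluid. The density $\rho_b$ on it depends continuously on $\rho^+$, and by \eqref{ode}
\begin{equation}\label{rb}
0<H'(\rho_b)-H'(\rho^+)\le sb .
\end{equation}

We claim that $b\to0$ as $\rho^+\to1$. For $\rho^+\le2$ we have $\mathsf c-w\ge ku^+$ at $y=0$, with a fixed $k\in(0,1]$. By monotonicity,
$\mathsf c-w\ge y+ku$. While $y$ and $u$ are at most a small constant $y_1$, the quantities $\xi$, $w$ and $\mathsf c$ differ from each other by
$O(y+u)$. Thus
\[
\frac{d\log u}{dy}\le\frac{1+C(y+u)}{y+ku}\le\frac2{y+ku}.
\]
It follows that
\[
\frac d{dy}\Big(\frac yu\Big)\ge\frac k{y+ku}-C\frac yu\ge\frac k2\,\frac{d\log u}{dy}-C\frac yu .
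\]
Integrating gives $u\log(u/u^+)\le Cy$. Hence $u\to0$ and $\rho\to1$ uniformly on $[0,y_1]$ as $\rho^+\to1$. The system \eqref{ode} is regular near
the solution $(u,\rho)=(0,1)$ for $0<\xi<\sqrt\gamma$. Continuous dependence now proves the claim.

By \eqref{rb}, $\rho_b\to1$ as $\rho^+\to1$, and $\rho_b>\rho^+$. So $\rho_b$ takes every value in $(1,\infty)$. If $\rho_b$ lies in a compact subset of
$(1,\infty)$, so does $\rho^+$. Undoing the scaling, we choose $\rho_b=\rho_e$.

The mass between $|x|=bt$ and $|x|=\xi t$ is $t^3$ times a smooth function of $\xi$ with positive derivative. Inverting this function gives
$\mathcal W$, with the stated properties.

Finally, the energy flux $(p-p_e)u$ vanishes on the cavity and ahead of the shock. So energy is lost only at the shock. By \eqref{RH}, the loss per
unit mass crossing it is
\[
\frac12\big(\pi(v^+)+\pi(v^-)\big)(v^--v^+)-\int_{v^+}^{v^-}\pi(v)\,dv>0 .
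\]
The mass which has crossed by time $t$ is $\bar r$ times the volume of the ball of radius $st$. This gives the lower bound $ct^3$. \qed

\end{document}
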